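# Which Wagers Suffice for Computable Randomness?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every set of permitted wagers defines a notion of randomness. Chalcraft et al. (2012) characterized when one finite wager set is at least as strong as another, and asked about infinite sets. We show that for infinite sets no Borel criterion exists. If a rational wager set $A$ has two distinct positive elements, then the family of sets that are at least as strong as $A$ is $\mathbf\Pi^1_1$-hard. Deciding whether a computable wager set yields computable randomness is $\Pi^1_1$-complete.

We also give a rounding condition on weighted sums of wagers. It is sufficient for matching unrestricted betting, it is necessary up to an arbitrarily small loss in one exponent, and it is necessary and sufficient when wagers carry a quadratic fee. As a consequence, a computable log-convex sequence of wagers decreasing to zero yields computable randomness if and only if it decays at most polynomially.

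## 1 Introduction

### 1.1 Restricted wagers and full prediction power

A binary sequence is computably random if no computable gambler gets rich by betting on its bits. If the gamblers must take their wagers from a set $B$, we obtain *$B$-randomness*. Two questions arise. Which restrictions leave computable randomness unchanged? More generally, when is one wager set at least as strong as another?

Behind both questions lies a game. A set $B$ *anticipates* a set $A$ if every gambler who uses $A$ can be matched by countably many gamblers who use $B$: whenever she gets rich, so does one of them.

Our first group of results describes the sets that anticipate $\mathbb Q$. The restricted gamblers can correct one another's rounding errors, so what matters is the size of the gaps in the sums $\lambda_1B+\dots+\lambda_kB$. Roughly, $B$ has property $R(\delta)$ if, whatever the weights $\lambda_1,\lambda_2,\ldots$ are, finitely many wagers of size $O(p^{1-\delta})$ can be combined to produce any small amount $p$ with error $O(p^2)$. Theorems 4.1 and 5.1 show, for every $B$, that
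$$R(0)\ \Longrightarrow\ B\text{ anticipates }\mathbb Q\ \Longrightarrow\ R(\delta)\text{ for all }\delta\in(0,1).$$
If a wager $b$ costs a fee of $b^2$, then $R(0)$ is the exact condition (Theorem 5.4). We leave open whether $R(0)$ is necessary without fees.

These results decide the standard examples. The wagers $1/n^{100}$ yield computable randomness, and so do the endpoints of the Cantor set. The wagers $2^{-n}$ do not, nor does any set of lower box dimension zero. For log-convex sequences the threshold is exactly polynomial decay (Corollary 5.3).

Property $R(\delta)$ quantifies over infinite sequences of weights. Our main result, Theorem 6.1, shows that a quantifier of this kind cannot be avoided. From a tree $T$ we compute a wager set $B_T$.

- If $T$ has no infinite branch, then $B_T$ is as strong as all of $\mathbb Q$.
- If $T$ has an infinite branch, then $B_T$ cannot even match the gambler who stakes $1,2,1,2,\ldots$ on Heads.

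It follows that the sets that anticipate a given nontrivial $A$ have no Borel description (Corollary 6.2).

### 1.2 Relations to earlier work

Computable randomness is due to Schnorr (1971). Bienvenu, Stephan, and Teutsch (2012) began the study of restricted wagers. Chalcraft et al. (2012) proved that a finite set $B$ is at least as strong as a finite set $A$ exactly when $B$ contains a multiple of $A$, and asked whether this extends to infinite sets.

Peretz (2015), which is our starting point, showed that it does not: the rationals in $[-1,1]$ are as strong as $\mathbb Q$. He also showed that the integers, the rationals with a minimum stake, and all rationals have different strengths.

The closest work is Bavly and Peretz (2015), who introduced anticipation. They proved that scaling into the closure of $B$ remains the right criterion when $B$ is well ordered, and when $A$ is bounded and $B$ has a minimum stake. They also gave an integral test that is sufficient for anticipation. Their necessary conditions do not apply when $B$ accumulates at zero. For $A=\mathbb Q$, their test requires the closure of $B$ to contain an interval. Thus neither $\{1/n\}$ nor $\{2^{-n}\}$ is covered. Corollary 6.2 shows that no combination of such scaling conditions and integral tests can complete the classification. Barmpalias and Fang (2020) study a different restriction, in which the unit of betting shrinks with time.

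Several of our tools are borrowed. Following the logarithm of a martingale with bounded wagers comes from Peretz (2015). The casino's strategies are relatives of the ratio minimization of Teutsch (2014), Peretz (2015), and Bavly and Peretz (2015). Steering a vector of capitals by the gradient of a potential is in the spirit of Blackwell (1956). Excluding a linear pattern by placing points near shifted lattices is a method of Keleti (2008); see also Yavicoli (2021). The model for Corollary 6.2 is the theorem of Kaufman and Solovay on sets of uniqueness for trigonometric series (see Kechris and Louveau, 1987).

## 2 A casino with several rivals

We begin with an informal illustration. Gambler 0 may bet any amount. Her rivals have capitals $N_1,N_2,\ldots$ and must take their wagers from $B$. The casino chooses the outcomes, and it wants Gambler 0 alone to get rich.

A natural plan is to assign a price $\lambda_i$ to each dollar of rival $i$ and to keep the pool $P=\sum_{i\le k}\lambda_iN_i$ small. The pool behaves like a single gambler whose wagers lie in $\lambda_1B+\dots+\lambda_kB$.

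Suppose Gambler 0 repeatedly stakes a small fraction $q$ of an account $W$. Then $\log W$ moves by $\pm q$, up to an error of $q^2$. Suppose also that all possible wagers of the pool miss some number $p$ by $2pq$ or more. The casino can then choose every outcome so that $P-\frac pq\log W$ drops by $pq$. The pool cannot become negative, so $W$ grows. If $p/q$ is small, the pool gains very little in the meantime. When $B$ consists of the numbers $\pm2^{-n}$, there are many such $p$.

Now let $B$ consist of the numbers $\pm1/n^2$. One rival can produce $p$ with an error of $O(p^{3/2})$, and a second can reduce the error to $O(p^{9/4})$. This works at all prices, so the plan fails. We will see that every other plan fails too.

## 3 Definitions

A *martingale* is a function $M:\{-1,+1\}^{<\infty}\to\mathbb Q$ of the form $M(\sigma,y)=M(\sigma)+yM'(\sigma)$, for $y=\pm1$. The number $M'(\sigma)$ is its *wager* at $\sigma$. We say that $M$ *succeeds* on an infinite sequence $x$ if $|M'(x\restriction t)|\le M(x\restriction t)$ for every $t$, and $M(x\restriction t)\to\infty$. This is the criterion called $\infty$-gains by Peretz (2015).

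A *wager set* is a set $B\subseteq\mathbb Q$ with $0\in B=-B$. A *$B$-martingale* is a martingale whose wagers lie in $B$. Since it can stop before its first unaffordable wager, we may assume that it is non-negative whenever this is convenient. A sequence is *$B$-random* if no computable $B$-martingale succeeds on it. Thus $\mathbb Q$-randomness is computable randomness.

**Definition 3.1.** A martingale $M$ *evades* $B$ if, for every countable family of $B$-martingales, there is a sequence on which $M$ succeeds and no member of the family does. The set $B$ *anticipates* $A$ if no $A$-martingale evades $B$.

If a computable $A$-martingale evades $B$, then some $B$-random sequence is not $A$-random.

We say that $B$ anticipates $A$ *with fees* if Definition 3.1 holds when the $B$-martingales are replaced by supermartingales of the form
$$N(\sigma,y)=N(\sigma)+yb(\sigma)-b(\sigma)^2,\qquad b(\sigma)\in B.$$
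Here success requires that wager and fee together never exceed the capital. The $A$-martingale pays no fee.

A *price sequence* is a sequence $\lambda$ of positive reals that tends to $0$. A *box* is a product $U$ of finitely many, say $k$, open intervals with positive rational endpoints. It *contains* $\lambda$ if $(\lambda_1,\ldots,\lambda_k)\in U$. We write $\|\cdot\|$ for the maximum norm.

**Definition 3.2.** Let $0\le\delta<1$. A *$\delta$-certificate* for $B$ consists of a box $U\subset\mathbb R^k$ and a positive integer $K$ such that, for every $\mu\in U$ and $p\in[-1,1]$, some $b\in B^k$ satisfies
$$\|b\|\le K|p|^{1-\delta}\quad\text{and}\quad|\mu\cdot b-p|\le Kp^2.\tag{3.1}$$
The set $B$ has property $R(\delta)$ if every price sequence is contained in the box of some $\delta$-certificate. It has $R(0)$ *effectively* if $B$ is computably enumerable (c.e.) and a c.e. set of $0$-certificates suffices.

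Only small positive $p$ need to be checked, because $B$ is symmetric and $b=0$ works when $|p|\ge1/K$.

The next lemma is the usual upcrossing argument (compare Peretz, 2015, and Barmpalias and Fang, 2020). It holds with or without fees.

**Lemma 3.3.** *For every non-negative $B$-martingale $N$ there are $B$-martingales $N^{(1)},N^{(2)},\ldots$, computable from $N$, such that on every sequence on which $N$ is unbounded, either $N$ or some $N^{(c)}$ succeeds.*

*Proof.* The martingale $N^{(c)}$ starts with capital $c$. It waits until $N<c$, copies $N$ until $N>c+1$, and repeats. After $j$ completed cycles its capital never again falls below $j$. If $N$ is unbounded and $\liminf N<c$, then infinitely many cycles are completed. ∎

## 4 Anticipation results

The first theorem shows that gamblers who can round at all prices have full prediction power.

**Theorem 4.1.** *If $B$ has $R(0)$, then $B$ anticipates $\mathbb Q$, with or without fees. If $B$ has $R(0)$ effectively, then $B$-randomness coincides with computable randomness.*

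*Proof.* Let $M$ be a martingale. We may assume that $M\ge1$ everywhere. We construct $B$-martingales $N_1,N_2,\ldots$ with initial capitals $2^{i+1}$, and we consider the potential
$$\Psi=\sum_{i\ge1}\frac1{N_i}.$$
It starts at $1/2$. We will keep $\Psi\le1$ and all $N_i\ge1$. The gamblers use the prices $\mu_i=N_i^{-2}$, given by the gradient of $-\Psi$, and they make $\Psi$ fall when $\log M$ rises.

Formally, list certificates $(U_j,K_j)$, $j\ge1$, whose boxes cover all price sequences. Let $k_j$ be the dimension of $U_j$. At a history $\sigma$, the sequence $\mu$ is a price sequence, since $\Psi\le1$. Let $j(\sigma)$ be the least $j$ such that $U_j$ contains it, and let $J(\sigma)$ be the maximum of $j$ over the prefixes of $\sigma$.

Along a play, the rounds with a common value of $J$ form a *phase*. For a phase that begins at $\sigma_0$, put
$$\eta=\min\Big\{\frac{2^{-J-1}}{M(\sigma_0)},\ \min_{j\le J}\frac1{24k_jK_j^2}\Big\}.$$
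At a history $\sigma$ in this phase, let $q=M'(\sigma)/M(\sigma)$ and $p=\eta q$. Take $b$ as in (3.1) for certificate number $j(\sigma)$, whose parameters we call $k$ and $K$. Gambler $i\le k$ wagers $b_i$, and the others wager $0$.

Let $y$ be the outcome. Then $N_i$ changes by $\Delta=yb_i$, or by $\Delta=yb_i-b_i^2$ if there are fees. Since $|b_i|\le1/24$ and $N_i\ge1$, in both cases $N_i+\Delta>0$ and
$$\frac1{N_i+\Delta}-\frac1{N_i}=-\frac{\Delta}{N_i^2}+\frac{\Delta^2}{N_i^2(N_i+\Delta)}\le-y\mu_ib_i+5b_i^2.$$
Therefore $\Psi$ changes by at most
$$-yp+6kK^2p^2\le-\eta\,(yq-q^2/4)\le-\eta\log(1+yq).$$
The last step uses $\log(1+z)\le z-z^2/4$ for $|z|<1$.

Thus $\Psi+\eta\log M$ does not increase in any round of the phase. In particular, the phase raises $\Psi$ by at most $\eta\log M(\sigma_0)\le2^{-J-1}$. Summing over the phases gives $\Psi\le1$, as required.

Suppose that $M$ succeeds on $x$, and that each $N_i$ is bounded on $x$ by some $R_i$. Then the prices along $x$ stay in the set
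$$\Big\{\mu:\ \mu_i\ge R_i^{-2}\text{ for all }i,\ \ \sum_i\sqrt{\mu_i}\le1\Big\}.$$
This set consists of price sequences and is compact in the product topology. Finitely many of the boxes cover it, so there is a last phase. In that phase $\Psi+\eta\log M$ is non-increasing, which contradicts $M\to\infty$.

Hence some $N_i$ is unbounded on $x$, and Lemma 3.3 applies. In the effective case $b$ is found by searching $B^k$, so all the martingales are computable from $M$. ∎

The next proposition gives two ways of verifying $R(0)$.

**Proposition 4.2.** *A wager set $B$ has $R(0)$ in each of the following cases, and it does so effectively if it is c.e.*

(i) *There are $C,\epsilon>0$ such that $\operatorname{dist}(p,B)\le Cp^{1+\epsilon}$ for all $p\in(0,1]$.*

(ii) *The closure of $B$ contains the middle-thirds Cantor set $\mathcal C$.*

*Proof.* (i) Choose $k$ with $(1+\epsilon)^k\ge2$, and take any box of dimension $k$. Let $p_0=p$ be small. Successively choose $b_i\in B$ within $2C|p_{i-1}/\mu_i|^{1+\epsilon}$ of $p_{i-1}/\mu_i$, and put $p_i=p_{i-1}-\mu_ib_i$. Then $\|b\|=O(p)$ and $p_k=O(p^2)$, with constants computable from the box.

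(ii) We use a classical argument about sums of Cantor sets (see Utz, 1951). Suppose the lengths of two closed intervals have a ratio in $[1/3,3]$. Removing the open middle third of the longer one does not change their sumset. It leaves two pairs of intervals whose ratios again lie in $[1/3,3]$. By iteration and compactness, $s\mathcal C+t\mathcal C=[0,s+t]$ whenever $s/t\in[1/3,3]$.

Now take any box of dimension two. For small $p$, choose $n_i\ge0$ with $\mu_i3^{-n_i}\in[p,3p)$. Then $p=\mu_1c_1+\mu_2c_2$ for some $c_i\in3^{-n_i}\mathcal C\subseteq\mathcal C$. Approximate each $c_i$ within $p^2$ by an element of $B$. ∎

## 5 Evasion results

A single computable gambler witnesses a near converse of Theorem 4.1.

**Theorem 5.1.** *There is a computable non-negative martingale that evades every wager set that fails $R(\delta)$ for some $\delta\in(0,1)$.*

*Proof.* The martingale $M$ divides its initial dollar into accounts of sizes $2^{-j}$, $j\ge1$. It divides time into consecutive blocks of lengths $T_j=16^j$. During block $j$ it stakes the fraction $q_j=2^{-j}$ of account $j$ on $+1$, for as long as this account is below $1$. Clearly $M$ is non-negative, and it succeeds if infinitely many accounts reach $1$.

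*Finding gaps.* Suppose $B$ fails $R(\delta)$, and let $d=\delta/4$. Call a box $U\subset\mathbb R^k$ *adequate* if, for all sufficiently small $|p|$ and all $\mu\in U$, some $b\in B^k$ satisfies $\|b\|\le|p|^{1-4d}$ and $|\mu\cdot b-p|\le|p|^{1+d}$.

Suppose every price sequence were contained in an adequate box. Tails of price sequences are price sequences. Hence every price sequence would be contained in a product of $m$ adequate boxes, where $(1+d)^m\ge2$. Letting each factor approximate the error left by the preceding ones, we would obtain $R(\delta)$.

So some price sequence $\lambda$ is contained in no adequate box. Since $0\in B=-B$, this has the following consequence. For any $n_1<\dots<n_k$ we can find $\mu$ arbitrarily close to $\lambda^*=(\lambda_{n_1},\ldots,\lambda_{n_k})$, together with an arbitrarily small $p>0$, such that
$$b\in B^k,\ \|b\|\le p^{1-4d}\quad\Longrightarrow\quad|\mu\cdot b-p|>p^{1+d}.\tag{5.1}$$

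*The casino.* Let $N_1,N_2,\ldots$ be non-negative $B$-martingales. We construct the outcomes in stages. Stage $k$ makes one more account reach $1$, while keeping
$$P=\sum_{i\le k}\lambda_{n_i}N_i<1.$$
This bounds $N_i$ by $1/\lambda_{n_i}$ from stage $i$ on, and so it proves the theorem.

At the start of stage $k$, choose $n_k>n_{k-1}$ so large that the current value $P_0$ of $P$ is less than $1$. Let $R=\max_{i\le k}1/\lambda_{n_i}$. Take $\mu$ and $p$ as in (5.1). Let $j$ be such that $q=q_j$ lies in $(p^{1-d}/2,\,p^{1-d}]$, and let $\kappa=p^{6d}$. We take $\mu$ so close to $\lambda^*$, and $p$ so small, that block $j$ has not yet begun and
$$\xi:=2kR\|\mu-\lambda^*\|+4kR^2\kappa+(j+1)\frac pq<\frac{1-P_0}2.\tag{5.2}$$
Since $p\ge q^2$, we also have $T_j>2/(pq)$ for small $p$.

Until block $j$ begins, choose outcomes that do not increase $P$. Within the block, let $W$ denote account $j$ and consider
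$$Z=\sum_{i\le k}\big(\mu_iN_i-\kappa N_i^2\big)-\frac pq\log W.$$
Suppose that $W<1$ and $P<1$ before some round. Let $N$ and $b$ be the vectors of capitals and wagers of the first $k$ rivals. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, the outcome $y$ changes $Z$ by at most
$$y\,(\mu\cdot b-p-2\kappa N\cdot b)-\kappa\|b\|^2+pq.$$
Choose $y$ so that the first term is non-positive. There are two cases.

- If $\|b\|>p^{1-4d}$, then $\kappa\|b\|^2>p^{2-2d}$.
- Otherwise, by (5.1), the first term is at most $-p^{1+d}+2kRp^{1+2d}$.

Since $pq\le p^{2-d}$, in both cases $Z$ drops by at least $pq$, provided that $p$ was chosen small enough.

At the beginning of the block $Z\le P_0+\xi$. After each round as above we have $N_i\le2R$ and $W<2$, and hence $Z\ge P-\xi$. By induction, $P\le P_0+2\xi<1$ throughout. Moreover, $Z$ stays in $[-1,1]$, so there are at most $2/(pq)<T_j$ such rounds. Therefore $W$ reaches $1$ within the block, and the stage ends there. ∎

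Recall that the lower box dimension of a bounded set is $\liminf_{r\to0}\log\nu(r)/\log(1/r)$, where $\nu(r)$ is the least number of intervals of length $r$ that cover it.

**Corollary 5.2.** *If $B\cap[-\rho,\rho]$ has lower box dimension zero for some $\rho>0$, then $B$ does not anticipate $\mathbb Q$, and some $B$-random sequence is not computably random.*

*Proof.* By Theorem 5.1 it suffices to show that $B$ has no $\frac12$-certificate. Suppose it has one, of dimension $k$, and fix $\mu$ in its box. For small $r$, every point of $[0,r]$ is within $Kr^2$ of some $\mu\cdot b$ with $b\in(B\cap[-\rho,\rho])^k$. Hence $r=O\big(\nu(r^2)^kr^2\big)$, and the dimension is at least $1/(2k)$. ∎

For regular sequences the two directions meet.

**Corollary 5.3.** *Let $b_n$ be rationals decreasing to $0$, with $b_{n+1}/b_n$ non-decreasing, and let $B=\{0,\pm b_1,\pm b_2,\ldots\}$. Then $B$ anticipates $\mathbb Q$ if and only if there is $C>0$ such that $b_n\ge n^{-C}$ for all large $n$. If the sequence is computable, this is also equivalent to $B$-randomness being computable randomness.*

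*Proof.* If $C$ exists, then
$$\log\frac{b_n}{b_{n+1}}\le\frac1n\log\frac{b_1}{b_{n+1}}=O\Big(\frac{\log n}n\Big)=O\big(b_{n+1}^{1/(2C)}\big),$$
so Proposition 4.2(i) and Theorem 4.1 apply. Otherwise, for every $C$ there are infinitely many $n$ for which $2n$ intervals of length $n^{-C}$ cover $B$. Then Corollary 5.2 applies. ∎

The exponent $\delta$ was needed in Theorem 5.1 to deal with large wagers that nearly cancel each other. A fee penalizes such wagers directly.

**Theorem 5.4.** *A wager set anticipates $\mathbb Q$ with fees if and only if it has $R(0)$.*

*Proof.* One direction is Theorem 4.1. For the other, let $\lambda$ be a price sequence that is contained in the box of no $0$-certificate. For each $j$ there are $\mu^j\in(0,\infty)^j$, within $1/j$ of $(\lambda_1,\ldots,\lambda_j)$, and $p_j>0$, such that every $b\in B^j$ satisfies
$$\|b\|>j^3p_j\quad\text{or}\quad|\mu^j\cdot b-p_j|>j^3p_j^2.$$
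Taking $b=0$ shows that $p_j<j^{-3}$. Define $M$ as in Theorem 5.1, but with rational fractions $q_j\in[j^2p_j/4,\ j^2p_j/2]$ and block lengths $T_j>2/(p_jq_j)$.

In stage $k$ the casino takes a large $j\ge n_k$ and uses $\mu=(\mu^j_{n_1},\ldots,\mu^j_{n_k})$, $p=p_j$, $q=q_j$, and $\kappa=0$. Inequality (5.2) holds for large $j$. Because of the fees, a suitable outcome changes $Z$ by at most
$$-|\mu\cdot b-p|-\sum_i\mu_ib_i^2+pq\ \le\ -\min\{j^3,\ j^6\min_i\mu_i\}\,p^2+pq\ \le\ -pq,$$
again for large $j$. The rest of the proof is unchanged. ∎

## 6 Non-classification results

A *tree* is a non-empty set of finite sequences of natural numbers that is closed under prefixes. It is *well founded* if it has no infinite branch.

**Theorem 6.1.** *Let $0<\alpha<\beta$ be integers. Let $M$ stake $\alpha,\beta,\alpha,\beta,\ldots$ on $+1$, starting from a sufficiently large capital that depends only on $\alpha$ and $\beta$. To every tree $T$ one can assign a wager set $B_T\subset[-1,1]$, uniformly computable from $T$ and with no accumulation point other than $0$, such that the following hold.*

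(a) *If $T$ is well founded, then $B_T$ anticipates $\mathbb Q$. If $T$ is also computable, then $B_T$-randomness is computable randomness.*

(b) *If $T$ is not well founded, then $M$ evades $B_T$.*

We first draw the conclusion for the classification problem.

**Corollary 6.2.** (i) *Let $A$ be a wager set with two distinct positive elements. The family of wager sets that anticipate $A$ is a $\mathbf\Pi^1_1$-hard subset of $2^{\mathbb Q}$. In particular, it is neither Borel nor analytic.*

(ii) *The set of indices of computable wager sets $B$ for which $B$-randomness is computable randomness is $\Pi^1_1$-complete.*

*Proof.* (i) Choose $\alpha$ and $\beta$ proportional to two positive elements of $A$. A multiple of $M$ is then an $A$-martingale, so $B_T$ anticipates $A$ if and only if $T$ is well founded. The map $T\mapsto B_T$ is continuous, and the well-founded trees form a $\mathbf\Pi^1_1$-complete set (Kechris, 1995).

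(ii) Every $\Pi^1_1$ set of integers has the form $\{e:T_e\text{ is well founded}\}$ for a uniformly computable sequence of trees (Rogers, 1967, Chapter 16). Hardness follows from Theorem 6.1. For membership, the condition is an arithmetical statement about $x$ and the index, preceded by "for every sequence $x$". ∎

The hypothesis on $A$ is necessary. A set with at most one positive element is anticipated by every $B\ne\{0\}$, by scaling.

Here is the idea of the proof of Theorem 6.1. Node $n$ of the tree receives a price $2^{-a_n}$. Wagers come in colors, and each color prescribes short runs of binary digits at certain positions. Multiplication by a price shifts these runs. When the prices come from a branch of $T$, the runs of all the rivals line up, and their pool cannot imitate the ratio $\alpha:\beta$. When $T$ is well founded, no prices can line up the runs of arbitrarily many rivals. At every position some rival is then free to correct the others.

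### 6.1 The wager set

Number the finite sequences of natural numbers computably by $1,2,\ldots$, giving the empty sequence the number $1$. A *chain* is a set of numbers of pairwise comparable nodes of $T$. So $\{1\}$ is a chain, and $T$ is well founded exactly when every chain is finite.

A *task* consists of a finite set $c$ of positive integers, a distinguished element $n_0\in c$, and, for each $n\in c$, a set $\Gamma_n$ of one or two positive integers called *colors*. The *size* of a task is the largest integer that it mentions. List the tasks as $\tau_1,\tau_2,\ldots$ in order of size. Then $\tau_e$ has size at most $e$. Let $E(r)$ be the number of tasks of size at most $r$.

Fix an integer $w$ with $2^w\ge32\beta^2$. Put $\epsilon_n=2^{-n-w}$ and $\varphi=1/(4\beta)$. Fix a computable sequence of integers $a_n$ with
$$a_{n+1}\ge2a_n,\qquad a_n\ge2(2n+w+3),\qquad a_n\ge2\big(1300\,n\,2^{E(n)+1}\big)^5.\tag{6.1}$$
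We also take $a_1$ large enough, in terms of $\beta$, for the estimates in Lemma 6.4.

Next, choose integers $h_i\in[i^5,(i+1)^5)$ recursively, so that
$$|(h_i-a_n)-(h_{i'}-a_{n'})|>i\qquad\text{whenever }i'<i\text{ and }n,n'\le i.\tag{6.2}$$
This is possible because (6.2) excludes at most $(i-1)i^2(2i+1)<2i^4$ values of $h_i$.

We say that $i$ *carries* $\tau_e$ if $i$ is an odd multiple of $2^e$ and the set $c$ of $\tau_e$ is a chain. In that case each pair $(i,n)$ with $n\in c$ is a *mark* for each color in $\Gamma_n$. The *position* of the mark is $g=h_i-a_n$. Its *target* is $t=\varphi$ if $n=n_0$, and $t=0$ otherwise. Note that $n\le e\le\log_2i$.

Let $\gamma$ be a color and let $u\ge a_\gamma$ be an integer. A mark $(i,n)$ for $\gamma$ is *binding* for $(\gamma,u)$ if
$$u+i\le g\le3u-i.$$
Let $B(\gamma,u)$ consist of the integer multiples $b$ of $2^{-3u}$ in $[2^{-u},8\cdot2^{-u}]$ such that
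$$\operatorname{dist}(2^gb,\ t+\mathbb Z)\le\epsilon_n\qquad\text{for every binding mark.}\tag{6.3}$$
Finally, let
$$B_T=\{0\}\cup\bigcup_{\gamma\ge1}\ \bigcup_{u\ge a_\gamma}\pm B(\gamma,u).$$

For each $u$ there are finitely many colors, and every binding mark has $i\le u$. Hence $B_T$ is uniformly computable from $T$, and it has finitely many points outside any neighborhood of $0$.

### 6.2 Well-founded trees

For integers $z=(z_1,\ldots,z_k)$ with $k\ge3$, let $U_z=\prod_l(2^{-z_l-1},2^{-z_l+1})$. An *obstruction* for $z$ is a sequence $n_1,\ldots,n_k$ whose values form a chain, in which no value occurs more than twice, and such that
$$|(z_l-a_{n_l})-(z_m-a_{n_m})|\le\max\{n_l,n_m\}+w+3\qquad\text{for all }l,m.\tag{6.4}$$
By (6.1), the inequality in (6.4) implies that
$$n_l=n_m\quad\text{or}\quad\max\{n_l,n_m\}\le|z_l-z_m|.\tag{6.5}$$

**Lemma 6.3.** *If $z$ has no obstruction, then $(U_z,K)$ is a $0$-certificate for $B_T$, for some $K$ computable from $z$.*

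*Proof.* Let $\mu\in U_z$ and let $p>0$ be small. Gambler $l$ uses color $l$ and the integer $u_l$ for which
$$2\le2^{u_l}\frac p{k\mu_l}<4.$$
By his marks we mean those that are binding for $(l,u_l)$. As $p\to0$, all the $u_l$ tend to infinity, uniformly in $\mu$. In particular, $u_l\ge a_l$ for small $p$. Each mark $(i,n)$ of gambler $l$ has $h_i\ge u_l$. We may therefore assume that all marks have $i\ge i_0$, where $i_0$ is as large as we wish in terms of $z$.

The *level* of a mark of gambler $l$ is $v=g+z_l$. Its *zone* is the interval $[v,\ v+n+w+3]$. We claim that the zones of any one gambler are disjoint, and that no point lies in a zone of every gambler.

To see this, suppose that the zone of a mark $(i,n)$ of gambler $l$ meets the zone of a mark $(i',n')$ of gambler $m$. Then
$$|(h_i-a_n+z_l)-(h_{i'}-a_{n'}+z_m)|\le\max\{n,n'\}+w+3.$$
If $i\ne i'$, the left side exceeds $\max\{i,i'\}-|z_l-z_m|$, by (6.2). The right side is at most $\log_2\max\{i,i'\}+w+3$. This is impossible for large $i_0$, so $i=i'$.

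If $l=m$, then (6.5) gives $n=n'$, which proves the first claim. If a point lay in a zone of every gambler, the marks would be $(i,n_1),\ldots,(i,n_k)$ for a single $i$, with $l\in\Gamma_{n_l}$. Since each $\Gamma_n$ has at most two elements, $n_1,\ldots,n_k$ would be an obstruction. This proves the second claim.

We now start with the shares $y_l=p/k$ and adjust them, keeping their sum equal to $p$. Go through the finitely many levels $v$ in increasing order.

- Each gambler with a mark at level $v$ rounds $y_l$ up or down to the grid $\mu_l2^{-g}(t+\mathbb Z)$. Its spacing is less than $2^{1-v}$. The gamblers round one after another, each in the direction opposite to the running total of the changes at this level. The total is therefore at most $2^{1-v}$ in absolute value.
- A gambler none of whose zones contains $v$ subtracts this total from his share.

Each share moves by at most $2^{1-v}$ at level $v$. After gambler $l$ has treated a mark at level $v$, his share stays fixed throughout the zone of that mark. It subsequently moves by at most $2^{-v-n-w-2}$ in total. Since $2^g/\mu_l<2^{v+1}$, the final shares satisfy
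$$\operatorname{dist}(2^gy_l/\mu_l,\ t+\mathbb Z)\le\epsilon_n/2.$$

Every level $v$ satisfies $v\ge u_m+z_m+i_0$ for some $m$, and hence $2^{-v}\le2^{-i_0}p/k$. For $i_0\ge4$, each share thus moves by at most $p/(4k)$ altogether. So $y_l/\mu_l\in[2^{-u_l},8\cdot2^{-u_l}]$.

Round $y_l/\mu_l$ down to a multiple $b_l$ of $2^{-3u_l}$. For each mark of gambler $l$, this changes $2^gy_l/\mu_l$ by at most $2^{-i}\le\epsilon_n/2$. Hence $b_l\in B(l,u_l)$. Moreover, $\|b\|=O(p)$ and $|\mu\cdot b-p|=O(p^3)$. These constants, and the required smallness of $p$, are computable from $z$. ∎

*Proof of Theorem 6.1(a).* In an obstruction, each $n_l$ differs from one of $n_1,n_2,n_3$. By (6.5),
$$n_l\le\max_{m\le3}|z_l-z_m|.$$
So the existence of an obstruction is decidable from $T$.

Given a price sequence $\lambda$, choose integers $z_l$ with $\lambda_l\in(2^{-z_l-1},2^{-z_l+1})$. Suppose that $(z_1,\ldots,z_k)$ had an obstruction for every $k\ge3$. Initial segments of obstructions, of length at least three, are obstructions, and the bound on $n_l$ does not depend on $k$. König's lemma would give an infinite sequence of pairwise comparable nodes, each occurring at most twice. This contradicts well-foundedness.

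The certificates of Lemma 6.3 therefore cover all price sequences, and they form a c.e. set if $T$ is computable. Apply Theorem 4.1. ∎

### 6.3 Trees with an infinite branch

The next lemma says that wagers pooled along a chain stay away from the ratio $\alpha:\beta$.

**Lemma 6.4.** *Let $I$ be a finite or infinite chain, and let $b_n,b'_n\in B_T$ for $n\in I$. Put $s=\sum_{n\in I}2^{-a_n}b_n$ and $s'=\sum_{n\in I}2^{-a_n}b_n'$. Then*
$$|\beta s-\alpha s'|\ge|s|^{7/5}.$$

*Proof.* Let $D=\beta s-\alpha s'$. Call the non-zero $b_n$ and $b_n'$ *entries*; we may assume that there is at least one. For each entry $b$, fix $(\gamma,u)$ with $|b|\in B(\gamma,u)$. The *depth* of an entry with index $n$ is $a_n+u$.

Let $L$ be the least depth. Since $L\ge a_1$, it is large. Let $r$ be the largest integer with $a_r\le2L$, so that $r\le\log_2(2L)$.

For $L\le\theta\le2L$, the absolute contributions to $D$ of the entries of depth at least $\theta$ add up to at most
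$$16\beta r\,2^{-\theta}+4\beta\,2^{-2L}\le2^{L/100-\theta}.\tag{6.6}$$
The first term accounts for the indices $n\le r$, and the second for $n>r$. The same bound applies to $s$, so $|s|\le2^{-0.99L}$. It therefore suffices to prove that
$$|D|\ge2^{-1.35L}.\tag{6.7}$$

*Case 1: some entry $b^*$ has depth $v\le1.2L$ and $u\ge L/20$.*

Call an entry *main* if its depth is at most $2L$. The indices and colors of the main entries are at most $r$. They define a task $\tau_e$ with $e\le E(r)$: the set $c$ consists of their indices, $\Gamma_n$ consists of their colors at index $n$, and $n_0$ is the index of $b^*$.

The interval $[v,v+L/10]$ contains at least $L^{1/5}/100$ consecutive intervals $[i^5,(i+1)^5)$. Since $L\ge a_r/2$, (6.1) shows that at least $13r$ of these $i$ carry $\tau_e$.

Consider the numbers $a_n+u$ and $a_n+3u$ of the main entries. There are at most $4r$ of them, and each is within distance $i$ of $h_i$ for at most three values of $i$. So we can fix an $i$ that carries $\tau_e$, with $h_i\in[v,v+L/10]$ at distance more than $i$ from all these numbers. This $i$ is large, since $h_i\ge L$.

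For each main entry $b$, with $g=h_i-a_n$, one of the following holds.

- We have $g<u-i$, and then $|2^gb|\le8\cdot2^{-i}\le\epsilon_n$.
- We have $g>3u$, and then $2^gb$ is an integer.
- The mark $(i,n)$ is binding, and then $|b|$ satisfies (6.3).

For $b^*$ we have $u\le g\le u+L/10\le3u$, so the third alternative holds, with target $\varphi$. Only entries with index $n_0$ can have a non-zero target. Consequently, there are $\chi,\chi'\in\{-1,0,1\}$, not both zero, such that
$$\operatorname{dist}\big(2^{h_i}D,\ (\chi\beta+\chi'\alpha)\varphi+\mathbb Z\big)\le2\beta\sum_n\epsilon_n+2^{1.3L}\,2^{L/100-2L}\le\varphi/2.$$
Here (6.6) was used for the entries that are not main. Since $1\le|\chi\beta+\chi'\alpha|<2\beta$, the number $(\chi\beta+\chi'\alpha)\varphi$ is at distance at least $\varphi$ from $\mathbb Z$. Hence $|D|\ge2^{-1.3L}\varphi/2$, which gives (6.7).

*Case 2: every entry of depth at most $1.2L$ has $u<L/20$.*

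The index of such an entry satisfies $0.95L<a_n\le1.2L$. By (6.1), all these entries have the same index $n$. Let $u=L-a_n<L/20$, which is the least value of $u$ among the entries with this index.

Place the pair $b_n,b_n'$ alone at index $1$, using the chain $\{1\}$. The least depth becomes $a_1+u\le2u$, so Case 1 applies to this configuration. It gives
$$|\beta b_n-\alpha b_n'|\ge2^{a_1-1.35(a_1+u)}\ge2^{-2u}.$$
In the original sum, index $n$ therefore contributes at least $2^{-L-u}\ge2^{-1.05L}$ to $D$ in absolute value. By (6.6), the other indices contribute at most $2^{-1.19L}$. This gives (6.7). ∎

*Proof of Theorem 6.1(b).* Let $I$ be an infinite chain, and let $N_1,N_2,\ldots$ be non-negative $B_T$-martingales. Let $M$ have initial capital $2m_0$, where $m_0\ge4\beta$ will be specified below. Choose $n_1<n_2<\cdots$ in $I$ so large that the pool
$$P=\sum_l2^{-a_{n_l}}N_l$$
has initial value at most $1/(2m_0)$. The series converges at every history, since a non-negative martingale at most doubles in one round. So $P$ is a non-negative real-valued martingale, and Lemma 6.4 applies to any two of its wagers.

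In each round the casino chooses an outcome that minimizes
$$Z=P+\frac1M.$$
Suppose that $M$ has capital $m$ and wagers $a$, and that $P$ wagers $s$. The outcome $y$ changes $Z$ by
$$y\Big(s-\frac a{m^2}\Big)+\frac{a^2}{m^2(m+ya)}.$$

Consider a pair of rounds in which $M$ starts from $m\ge m_0$ and wagers $\alpha$ and then $\beta$. Let $s$ and $s'$ be the wagers of $P$. Over the two rounds, $Z$ changes by at most $-G+O(m^{-3})$, where
$$G=\Big|s-\frac\alpha{m^2}\Big|+\Big|s'-\frac\beta{m^2}\Big|$$
and the implied constant depends only on $\beta$.

If $s<1/(2m^2)$, then $G\ge1/(2m^2)$. Otherwise Lemma 6.4 gives
$$\beta G\ge|\beta s-\alpha s'|\ge(2m^2)^{-7/5}.$$
Since $14/5<3$, we can fix $m_0$, depending only on $\beta$, so that in both cases $Z$ drops by at least $m^{-3}$.

Initially $Z\le1/m_0$. By induction, $Z\le1/m_0$ and $M\ge m_0$ after every pair of rounds. In particular, $M$ never goes bankrupt. Since $Z\ge0$, the sum of $M^{-3}$ over the even times is finite. Hence $M\to\infty$.

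Meanwhile $P\le1/m_0$ at even times, and $P\le2/m_0$ at all times. So every $N_l$ is bounded, and $M$ evades $B_T$. ∎
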